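\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eb}{\mathbf e}
\title{Linear Spectral Statistics of Renormalized Separable Covariance Matrices with Four Moments and One Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tests for Kronecker product covariance matrices can be built from the eigenvalues of a renormalized separable sample covariance matrix. The known central limit theorem for these tests needs analytic test functions, more than four moments, and either a diagonal row covariance or Gaussian kurtosis. We remove all three restrictions. Our theorem needs only a finite fourth moment, allows non-diagonal row and column covariances, and covers all test functions with a derivative in $L^\rho$ for some $\rho>1$, in particular Lipschitz functions. The mean and covariance are explicit. The proof gives a bound that is uniform in both dimensions, so it also applies in the proportional regime. The moment condition and the order of smoothness are optimal.
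\end{abstract}

\section{Introduction}
Many tests for a large covariance matrix sum a function of the sample eigenvalues, and calibrating them requires a central limit theorem. For matrix-variate data a standard model is
\begin{equation}\label{data}
Y_t=UX_tV'\quad(t=1,\ldots,T),\qquad \Sigma_U=UU',\quad\Sigma_V=VV',
\end{equation}
where the $p\times q$ matrices $X_t$ have independent standardized entries. Pooling the columns gives $n=Tq$ correlated observations, and $n$ is usually much larger than $p$. This leads to the renormalized matrix
\begin{equation}\label{Sbar}
\bar S_p=(np)^{-1/2}\{A_p^{1/2}XB_nX'A_p^{1/2}-(\tr B_n)A_p\}.
\end{equation}

Its limiting spectrum was found by Bai and Yin (1988) for identity matrices and by Wang and Paul (2014) in general. Chen and Pan (2015) proved a central limit theorem for $A_p=I$ and $B_n=I$. Qiu et al.\ (2023) and Ding and Wang (2023) allow general $B_n$ when $A_p=I$ and $n$ grows at least as a power of $p$ larger than one. The closest result is Theorem 1 of Yu et al.\ (2023), for $p/n\to0$. It assumes $4+\delta$ moments, analytic test functions, convergent spectra of $A_p$ and $B_n$, and that $A_p$ is diagonal or the fourth moment is 3.

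When $p/n$ has a positive limit, separable matrices were treated by Bai et al.\ (2019) and Li et al.\ (2021) under moment matching or diagonality. Ren et al.\ (2026) recently removed these two restrictions for analytic test functions, and our formulas for the mean and covariance have the same form as theirs. Less smoothness is known to suffice in simpler models: $C^3$ for one-sided covariance (Najim and Yao, 2016), and $H^s$ with $s>3/2$ for identity covariance (Shcherbina, 2011). For Wigner matrices with all moments, Sosoe and Wong (2013) and Landon and Sosoe (2022) go further.

Our first contribution is a central limit theorem for \eqref{Sbar} with general $A_p$ and $B_n$, a finite fourth moment, and test functions in $W^{1,\rho}$ for any $\rho>1$. It has no condition on the ratio of the dimensions and allows a deterministic shift. For real entries it therefore also extends the theorem of Ren et al.\ (2026) to this class of functions. The second contribution is a bound on the centered statistic that is uniform in $p$ and $n$, with no logarithmic loss. The third is optimality. In particular, under the assumptions of Yu et al.\ (2023), the conclusion can fail for a function that is H\"older continuous of every order below one.

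Section 2 describes the test and Section 3 states the main results. Section 4 gives sizes and local powers, and Section 5 discusses what remains open. The proofs are in the appendices.

\section{Testing procedure}
Consider $H_0:\Sigma_U=\Sigma_{U_0}>0$ in \eqref{data}, with $\tr\Sigma_V=q$. Following Yu et al.\ (2023), put $\tilde Y_t=\Sigma_{U_0}^{-1/2}Y_t$ and $\tilde S=(n/p)^{1/2}(n^{-1}\sum_t\tilde Y_t\tilde Y_t'-I)$, and reject when $\tr f(\tilde S)$ is far from its null center. By polar decomposition, $\tilde S$ has the same eigenvalues as
\begin{equation}\label{S}
S=A^{1/2}\{XBX'-(\tr B)I\}A^{1/2}+D,
\end{equation}
where $X=(X_1,\ldots,X_T)$ and
\begin{equation}\label{ABD}
A=U'\Sigma_{U_0}^{-1}U,\qquad B=(np)^{-1/2}I_T\otimes V'V,\qquad D=(n/p)^{1/2}(A-I).
\end{equation}
Under an alternative, $A$ need not be diagonal and $D\neq0$. We therefore study \eqref{S}. It contains \eqref{Sbar}, by taking $B=(np)^{-1/2}B_n$ and $D=0$. It also contains the uncentered separable matrix, by taking $B=B_n/n$ and $D=(\tr B)A$.

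\section{Linear spectral statistics}
\subsection{Preliminary results}
\begin{condition}\label{c1}
The entries of the $p\times n$ matrix $X$ are independent copies of a fixed real variable with mean $0$, variance $1$ and fourth moment $\nu_4<\infty$. The matrices $A\ge0$, $B$ and $D$ are deterministic, real and symmetric, with $0<\|A\|\le C_0$ and $0<p\tr B^2\le C_0$.
\end{condition}

For $z\in\C^+$, let $\sigma,\tau\in\C^+$ be the unique solution of $\sigma=\tr M_1$, $\tau=\tr M_2$, where
\begin{equation}\label{dyson}
M_1=A^{1/2}(D-z-hA)^{-1}A^{1/2},\qquad M_2=-B(I+\sigma B)^{-1},\qquad h=\tau+\tr B.
\end{equation}
Let $F_p$ be the probability distribution with Stieltjes transform $p^{-1}\tr(D-z-hA)^{-1}$. Lemma \ref{det} justifies these definitions. Put $\phi=M_1\otimes M_2$ and $\phi(\bar z)=\overline{\phi(z)}$, and let $\kappa_4=\nu_4-3$. Define
\begin{gather*}
\Gamma(z_1,z_2)=\tr\{\phi(z_1)\phi(z_2)\},\qquad \Gamma_d(z_1,z_2)=\sum_\alpha\phi_{\alpha\alpha}(z_1)\phi_{\alpha\alpha}(z_2),\\
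\mathcal B(z)=\tfrac12\log\{1-\Gamma(z,z)\}-\tfrac12\kappa_4\Gamma_d(z,z),\qquad
\mathcal C=-2\log(1-\Gamma)+\kappa_4\Gamma_d .
\end{gather*}
A real argument $E$ means the boundary value from above, and $\bar E$ the boundary value from below. The mean and covariance functions are
\begin{align*}
\mu_p(f)&=\frac1\pi\int f'(E)\,\Im\mathcal B(E)\,dE,\\
\Lambda_p(f,g)&=\frac1{2\pi^2}\iint f'(E_1)g'(E_2)\,\Re\{\mathcal C(E_1,\bar E_2)-\mathcal C(E_1,E_2)\}\,dE_1dE_2 .
\end{align*}
Expanding the logarithm and using $\kappa_4\ge-2$ shows that $\Lambda_p$ is nonnegative definite. Put
\[
G_p(f)=\tr f(S)-p\int f\,dF_p-\mu_p(f).
\]
For $1<\rho<\infty$, let $\mathcal F_\rho$ be the class of locally absolutely continuous real functions with
$\|f\|_\rho=\sum_{j\in\mathbb Z}\|f'\|_{L^\rho[j,j+1]}<\infty$.

\subsection{Central limit theorem}
\begin{theorem}[Linear spectral statistics]\label{main}
Assume Condition \ref{c1} and let $1<\rho<\infty$.

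(i) There is $C=C(\rho,\nu_4,C_0)$ such that, for all $p,n$ and all $f,g\in\mathcal F_\rho$,
\[
\E\Big|\tr f(S)-p\int f\,dF_p\Big|+|\mu_p(f)|\le C\|f\|_\rho,\qquad |\Lambda_p(f,g)|\le C\|f\|_\rho\|g\|_\rho .
\]

(ii) Let $p\to\infty$, with $n=n(p)$ arbitrary, $\tr A\to\infty$ and $\|D\|$ bounded. For any $f_1,\ldots,f_J\in\mathcal F_\rho$, the L\'evy--Prokhorov distance between the law of $\{G_p(f_j)\}_{j\le J}$ and the centered normal law with covariance $\{\Lambda_p(f_j,f_k)\}$ tends to zero.
\end{theorem}

\begin{corollary}[Renormalized matrices]\label{cor}
In \eqref{Sbar}, let $X$ be as in Condition \ref{c1}. Suppose that $\|A_p\|$ and $n^{-1}\tr B_n^2>0$ are bounded, $\tr A_p\to\infty$ and $(p/n)^{1/2}\|B_n\|\to0$. Put $c_*=\limsup\|A_p\|(n^{-1}\tr B_n^2)^{1/2}$. Then $\|\bar S_p\|\le2c_*+o_P(1)$, and Theorem \ref{main}(ii) holds for all functions that belong to $W^{1,\rho}$ on a neighborhood of $[-2c_*,2c_*]$.
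\end{corollary}

The assumptions of Theorem 1 of Yu et al.\ (2023) imply these. When $\kappa_4\ne0$, the law depends on the eigenvectors of $A_p$ through $\Gamma_d$, so it cannot be described by the spectrum of $A_p$ alone.

\begin{theorem}[Optimality]\label{sharp}
Consider \eqref{Sbar} with $B_n=I$ and $p/n\to0$.

(i) If $A_p=I$ and $\nu_4=\infty$, then $\tr\bar S_p$ is not tight under any centering.

(ii) If $A_p=I$, there is an absolutely continuous $f$ with $\Lambda_p(f,f)=\infty$ for all large $p$.

(iii) There are a compactly supported $f\in\bigcap_{\alpha<1}C^\alpha$, a sequence of dimensions, and diagonal $A_p$ with spectra in $[1,15]$ converging to the point mass at $1$, with the following property. The function $f$ vanishes near the support of each $F_p$, so its centering and variance are zero, but for Gaussian entries $\tr f(\bar S_p)$ is not tight.
\end{theorem}

Thus, for $1\le\rho\le\infty$, Corollary \ref{cor} holds on the whole Sobolev class $W^{s,\rho}$ if and only if $s>1$, or $s=1$ and $\rho>1$.

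\section{Sizes and powers}
Treat $V$ and $\nu_4$ as known and fix $f\in\mathcal F_\rho$. Let $b_1$ and $v_1$ be $p\int f\,dF_p+\mu_p(f)$ and $\Lambda_p(f,f)$ for the matrices \eqref{ABD}. Let $b_0$ and $v_0$ be their values when $A=I$. The test rejects if $|\tr f(\tilde S)-b_0|>c_\alpha v_0^{1/2}$, where $c_\alpha$ is the two-sided normal critical value. Theorem \ref{main} immediately gives the following.

\begin{corollary}[Null and local alternatives]
Suppose that $\nu_4<\infty$, $p\to\infty$, $p/n\to0$, $q^{-1}\tr\Sigma_V^2$ is bounded, and $\|A-I\|=O\{(p/n)^{1/2}\}$. If $v_0$ and $v_1$ are bounded away from zero, the rejection probability is
$\Pp(|b_1-b_0+v_1^{1/2}\mathcal N|>c_\alpha v_0^{1/2})+o(1)$, with $\mathcal N$ standard normal. In particular, the size tends to $\alpha$.
\end{corollary}

\section{Discussion}
Theorem \ref{sharp}(iii) concerns the class of all bounded $A_p$. For a particular sequence, such as $A_p=I$, rougher functions may be admissible. We have not decided the borderline case of absolutely continuous functions in $H^{1/2}$ whose derivative lies in no $L^\rho$ with $\rho>1$. We also do not treat complex entries or the estimation of $V$ and $\nu_4$.

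\appendix
\section{Outline of the proof}
We reveal the columns of $X$ in random order, and represent the unrevealed ones by two complex shifts. A linearized log-determinant is then close to a martingale. This is a discrete version of the method of random characteristics; see von Soosten and Warzel (2019). The passage from a uniform bound to a central limit theorem by density follows Shcherbina (2011).

By rescaling, take $C_0=1$. Constants $C$ and $c_0$ depend only on $\nu_4$ and $\rho$ unless stated otherwise. For matrices, a prime is the transpose without conjugation and $\|\cdot\|_F$ is the Frobenius norm. The letters $U,V,T,q$ no longer refer to \eqref{data}.

\begin{lemma}\label{det}
Equation \eqref{dyson} has a unique solution, holomorphic in $z$ and continuous in $A,B$. With $v=\Im z$,
\begin{equation}\label{detb}
\|\phi(z)\|_F^2\le\frac1{1+v^2},\qquad |h|\le\frac1v,\qquad \Im\sigma\ge\frac{v\tr A}{(\|D\|+|z|+1/v)^2}.
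\end{equation}
If $A>0$, existence, uniqueness, holomorphy and $\|\phi\|_F\le1$ persist when $zI$ is replaced by $zI+\omega A$ with positive definite imaginary part.
\end{lemma}
\begin{proof}
We have $h=\sigma\tr\{B^2(I+\sigma B)^{-1}\}$. The rational map $\sigma\mapsto\tr M_1$ is a bounded self-map of the closed upper half-plane. It sends the poles of $h$, which are nonzero, to $0$, and all other points into $\C^+$. Brouwer's theorem gives a fixed point, which must lie in $\C^+$. By Schwarz's lemma it is unique and attracting, so the implicit function theorem applies.

Taking imaginary parts gives $\Im\sigma\ge(v+\Im\tau)\|M_1\|_F^2$ and $\Im\tau=\Im\sigma\|M_2\|_F^2$, so $\|\phi\|_F^2\le\Im\tau/(v+\Im\tau)$. Since $\|(I+\sigma B)^{-1}\|\le|\sigma|/\Im\sigma$, we get $\Im\tau\le|h|\le|\sigma|^2/(p\Im\sigma)\le1/v$. The last bound in \eqref{detb} follows from $\Im\sigma\ge v\|(D-z-hA)^{-1}A^{1/2}\|_F^2$. The proof for $zI+\omega A$ is the same.
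\end{proof}

The bound on $h$ shows that $F_p$ has mass one. The matrices $M_1,M_2$ have nonnegative imaginary parts, so they have finite boundary values almost everywhere. Put $\theta=|1-\Gamma|$ and $\ell=1+|\log\theta|$, with a single argument when both arguments agree. Both $z\mapsto\Gamma(z,z)$ and $z\mapsto\Gamma(z,z_2)$ are bounded by $1$ on $\C^+$, and by $2^{-1/2}$ on $\Im z=1$. The positive harmonic function $\Re(1-\Gamma)^{-1/2}$ dominates $(2\theta)^{-1/2}$. Hence Poisson's formula and Fatou's lemma give
\begin{equation}\label{integ}
\int_j^{j+1}\{\theta(E)^{-1/2}+\theta(E,z_2)^{-1/2}\}\,dE\le C,
\end{equation}
uniformly in $j$ and in $z_2$, including boundary points $z_2$.

Let $F^S$ be the empirical spectral distribution of $S$, and let $\Omega(z)=p\int\arg(\lambda-z)\,d(F^S-F_p)(\lambda)$. Integration by parts gives
$\tr f(S)-p\int f\,dF_p=\pi^{-1}\int f'(E)\Omega(E)\,dE$.
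The theorem rests on two propositions.

\begin{proposition}\label{complex}
Under the assumptions of Theorem \ref{main}(ii), the variables $\Omega(z)-\Im\mathcal B(z)$, at finitely many fixed points of $\C^+$, are asymptotically jointly centered normal with covariance $\frac12\Re\{\mathcal C(z_1,\bar z_2)-\mathcal C(z_1,z_2)\}$.
\end{proposition}

\begin{proposition}\label{real}
Let $A$ and $B$ be invertible. On an enlarged probability space there is a jointly measurable process $\mathcal M(E)$ such that, for almost all $E,E_1,E_2$,
\[
\E|\Omega(E)-\mathcal M(E)|\le C\ell(E)^{11},\qquad
|\E\mathcal M(E_1)\mathcal M(E_2)|\le C\{\ell(E_1,E_2)+\ell(E_1,\bar E_2)\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{integ}, every power of $\ell$ has bounded integral over unit intervals. H\"older's inequality then bounds $\mu_p$ and $\Lambda_p$. With Proposition \ref{real}, it also gives $\E|\int f'(\Omega-\mathcal M)|\le C\|f\|_\rho$ and $\E(\int f'\mathcal M)^2\le C\|f\|_\rho^2$. Singular $A$ and $B$ follow by continuity. This proves (i).

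For $f_z=\arg(\cdot-z)$, the function $f_z'/\pi$ is the Poisson kernel. The real and imaginary parts of $\mathcal B$, and of $\mathcal C$ in each variable, are Poisson integrals of their boundary values, because these holomorphic functions have bounded imaginary part. So Proposition \ref{complex} is (ii) for the span of the $f_z$. This span is dense in $\mathcal F_\rho$ modulo constants. Indeed, an annihilating functional is a uniformly locally integrable function with zero Poisson integral, and hence is zero. The bounds in (i) extend (ii) to the closure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $c'>c_*$. On the disc $|\sigma|\le p\|A_p\|/c'$ we have $\|\sigma B\|\to0$, so $\|hA\|\le c'$ for large $p$. For $|z|>2c'$, the map $\sigma\mapsto\tr M_1$ therefore sends this disc into a smaller one. The solution extends holomorphically to these $z$ and is real for real $z$. So $F_p$ and the kernels of $\mu_p$ and $\Lambda_p$ vanish outside $[-2c',2c']$. Apply Theorem \ref{main} to a smooth $f\ge0$ that is zero on this interval and one outside a slightly larger interval. This gives the norm bound. Test functions can then be modified outside a neighborhood of $[-2c_*,2c_*]$.
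\end{proof}

\section{Revealing the columns}
\subsection{States and steps}
Let $A,B$ be invertible and put $Z(z)=A^{-1/2}(z-D)A^{-1/2}+(\tr B)I$. Then $M_1=-(Z+\tau)^{-1}$ and $M_2=-(B^{-1}+\sigma)^{-1}$.

Fix a complex symmetric $Z$ and $\eta\ge0$ with $\Im Z\ge\eta I$. A \emph{state} is a triple $(R,\sigma,\tau)$, where $R\subset\{1,\ldots,n\}$ is the set of unrevealed columns, and
\[
\lambda_1=\eta+\Im\tau>0,\qquad\lambda_2=\Im\sigma>0 .
\]
Let $X_R$ be $X$ with the columns in $R$ set to zero. In $\C^p\oplus\C^n$, let $P$ project on $\C^p$ and $Q$ on the coordinates in $R$. Define
\[
G^{-1}=\begin{pmatrix}-Z&X_R\\X_R'&-B^{-1}\end{pmatrix}-\tau P-\sigma Q,\qquad L=\log\det G^{-1}+\sigma\tau .
\]
Consider the symmetric matrices with real off-diagonal blocks, an upper block with negative definite imaginary part, and a lower block $-B^{-1}-\Xi$, where $\Xi$ is diagonal with entries in $\C^+\cup\{0\}$. They form a convex set of invertible matrices, and we fix a continuous branch of $\log\det$ on it.

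Put $r=|R|$, $N=\lambda_1\lambda_2$, $\Upsilon=\lambda_1^{1/2}P+\lambda_2^{1/2}Q$ and $U=\Upsilon G\Upsilon$. The errors of the state are
\[
\epsilon_1=\lambda_1(\tr PG-\sigma),\qquad\epsilon_2=\lambda_2(\tr QG-\tau),\qquad\epsilon=|\epsilon_1|+|\epsilon_2|.
\]
A state is \emph{exact} if $\epsilon=0$. It is \emph{regular} if $N$ exceeds a large constant and $\epsilon\le N^{1/4}$. Since $-\Im G^{-1}\ge\Upsilon^2$,
\begin{equation}\label{ward}
U^*U\le\Im U,\qquad\|U\|\le1,\qquad\max(\|UP\|_F^2,\|UQ\|_F^2)\le N+\epsilon .
\end{equation}
In a regular state, add $\lambda_2\vartheta_1$ to $\sigma$ and $\lambda_1\vartheta_2$ to $\tau$, with $|\vartheta|\le1/2$. Keeping $\Upsilon$ fixed, $U$ becomes $\{I-U(\vartheta_2P+\vartheta_1Q)\}^{-1}U$. Thus
\begin{equation}\label{shift}
\|\Delta U\|_F=O(N^{1/2}|\vartheta|),\qquad \Delta L=-\epsilon_2\vartheta_1-\epsilon_1\vartheta_2+O(N|\vartheta|^2).
\end{equation}

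For $Z=Z(z)$, the solution of \eqref{dyson} with $r=n$ is the \emph{initial state}. It is exact, with $G=\operatorname{diag}(M_1,M_2)$. Write $L_0$ for its value of $L$. When $R=\emptyset$ and $\tau=0$, the value is $L_*=\log\det(S-z)+\text{constant}$. Then
\begin{equation}\label{Omega}
\Omega(z)=\Im(L_*-L_0).
\end{equation}
Indeed, $L_*-L_0$ has derivative $-p\int(\lambda-z)^{-1}d(F^S-F_p)$ and vanishes at $i\infty$.

A \emph{step} picks $k\in R$ uniformly, reveals the $k$th column $x$, and passes to
\[
(R\setminus\{k\},\ \sigma,\ \tau-g),\qquad g=G_{kk}.
\]
One random ordering of the columns, independent of $X$, is used for all $Z$. A superscript $+$ marks new values, except that $U^+=\Upsilon G^+\Upsilon$ keeps the old $\Upsilon$. Let $\E_-$ denote expectation given the past, and $\E_k$ expectation given the past and $k$. Put $u=U\eb_k$, $\gamma=U_{kk}$ and $\delta=\Im\gamma/N$. In a regular state,
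\begin{equation}\label{clock}
|\gamma|^2+|Pu|^2\le|u|^2\le N\delta\le1,\qquad N^+=N(1-\delta),\qquad
\E_-\delta=\frac{\lambda_2\Im\tau+\Im\epsilon_2}{rN}\le\frac2r .
\end{equation}
View $x$ as a vector in $\C^p\oplus0$, and set
\[
\zeta=2\eb_k'Gx-g(x'Gx-\tr PG),\qquad \chi_k=\E_k\min(|\zeta|^2,|\zeta|^3),\qquad \alpha_V=\tr(VUPU)/N .
\]

\begin{lemma}[One step]\label{step}
In a regular state the following hold.

(a) Let $V$ be symmetric, independent of $x$ and supported on the range of $P+Q^+$, with $\|V\|\le1$. Then $\Delta_V=\tr V(U^+-U)$ satisfies
\[
|\Delta_V|\le C,\qquad \E_k|\Delta_V|^2\le C\delta,\qquad \E_k\Delta_V=\epsilon_1(u'Vu+\gamma^2\alpha_V)/N+O(\delta).
\]

(b) Put $w=N^{-1/2}Ux$. On the range of $P+Q^+$, $U^+-U=\gamma ww'-uw'-wu'+\mathcal E$, with $\E_k\|\mathcal E\|_F^2\le C\delta$.

(c) We have $\E_k|\zeta|^2\le C\delta$ and
\begin{align*}
\E_k\Im(L^+-L)&=\Im\{(u'Pu+\tfrac12\gamma^2\alpha_P)/N-\tfrac12\E_k\zeta^2\}+O(\delta N^{-1/4}+\chi_k),\\
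\E_k\{\Im(L^+-L-\zeta)\}^2&=O(\delta N^{-1/4}+\chi_k).
\end{align*}
Moreover, $\chi_k\le C\delta^{3/2}+C|g|^2\sum_{i\le p}|G_{ii}|^2$, and $\chi_k=o(\delta)$ uniformly as $N\to\infty$.
\end{lemma}
\begin{proof}
We use the standard bounds, valid under four moments, $\E|t'x|^4\le C|t|^4$ and $\operatorname{var}(x'Hx)\le C\|H\|_F^2$. We also use $\E|x'Hx|^4\le C\|H\|_F^4$ when $H$ has zero diagonal.

First change only $\tau$. This gives $\check U=U-(\gamma/N)UP\check U$, and we mark the related quantities with checks. By \eqref{ward},
\begin{gather*}
\|\check U-U\|_F=O(\delta^{1/2}),\quad|\check u-u|=O(\delta),\quad\check\gamma-\gamma=O(|\gamma|\delta),\quad\check\alpha_V-\alpha_V=O(|\gamma|/N),\\
\tr V(\check U-U)=-\gamma\alpha_V+O(\delta),\qquad \check L-L=\gamma\epsilon_1/N-\gamma^2\alpha_P/(2N)+O(\delta/N).
\end{gather*}
Next add $\sigma\eb_k\eb_k'+x\eb_k'+\eb_kx'$ to $\check G^{-1}$. Put $\check w=N^{-1/2}\check Ux$, $l=\eb_k'\check w$ and $q=(x'\check Ux-\lambda_1\sigma)/N$. The determinant is multiplied by $1+\xi=(1+l)^2-\check\gamma q$. Woodbury's formula gives
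\begin{equation}\label{wood}
(1+\xi)(U^+-\check U)=\check\gamma\check w\check w'-(1+l)(\check u\check w'+\check w\check u')+q\check u\check u' .
\end{equation}
The variables $l$ and $\check u'V\check w$ are centered and $O(\delta^{1/2})$ in $L^4$, and $\E_k|\check w|^4\le C$. Both $q$ and $\check w'V\check w$ have variance $O(1/N)$. Their means are $\{\epsilon_1-\gamma\alpha_P+O(\delta)\}/N$ and $\check\alpha_V$. Hence $\xi=O(\delta^{1/2})$ in $L^2$, and
\[
\E_k\xi=(u'Pu-\gamma\epsilon_1+\gamma^2\alpha_P)/N+O(\delta N^{-3/4}).
\]
On the range of $P+Q^+$, the matrix $U^+-\check U$ has rank at most two. Its norm is bounded, by \eqref{ward} for the old and new states. Moving the term containing $\xi$ to the right in \eqref{wood} proves (b).

Put $\Delta=\tr V(U^+-\check U)$, which is bounded. Write \eqref{wood} as $(1+\xi)\Delta=\check\gamma\check\alpha_V+Y$. Here $Y=O(\delta^{1/2})$ in $L^2$ and $\E_kY=\epsilon_1u'Vu/N+O(\delta)$. So $\Delta-\check\gamma\check\alpha_V=Y-\xi\Delta$ is $O(\delta^{1/2})$ in $L^2$. Substituting this once more gives
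\[
\E_k\Delta=\check\gamma\check\alpha_V+\E_kY-\check\gamma\check\alpha_V\E_k\xi+O(\delta).
\]
Adding the effect of the first change proves (a).

To identify the branch of $L^+-\check L$, insert $(tx,t^2\sigma)$ in place of $(x,\sigma)$, for $0\le t\le1$. The determinant ratio is $(1+tl)^2-t^2\check\gamma q$, a quadratic in $t$ with no zero in $[0,1]$. Hence $|\Im(L^+-\check L)|\le2\pi$. Also $L^+-\check L$ is the principal logarithm of $1+\xi$ when $\varpi=|l|+|\check\gamma q|\le1/4$. With $\xi_1=2l-\check\gamma q$, it follows that
\[
\Im(L^+-\check L)=\Im(\xi-\xi_1^2/2)+O\{\min(\varpi^2,\varpi^3)\}=\Im\xi_1+O\{\min(\varpi,\varpi^2)\}.
\]
Now $\xi_1-\zeta=O(\delta^{1/2}N^{-1/4})$ in $L^2$, and $\varpi\le3|l|+|\zeta|+|\xi_1-\zeta|$. This gives both displays in (c).

Finally, $\zeta$ is the sum of $-g\sum_iG_{ii}(x_i^2-1)$ and a term that is $O(\delta^{1/2})$ in $L^4$. This gives the first bound on $\chi_k$. For the second, split $x_i^2-1$ into a bounded centered part and a centered part of arbitrarily small variance.
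\end{proof}

In particular, we have the simple bound
\begin{equation}\label{crude}
|\E_k\Im(L^+-L)|+\E_k\{\Im(L^+-L)\}^2\le C\delta .
\end{equation}

\begin{lemma}[Control of the errors]\label{errors}
Start from an exact state. Let $C\le m\le N$, and suppose that $H=1+\log(N/m)\le m^{1/10}$. Take steps until $R=\emptyset$, or $N<m$, or $\epsilon>m^{1/4}$. Then $\sum\delta\le H$, and $\epsilon$ exceeds $m^{1/4}$ with probability at most $C\exp(-c_0m^{1/10})$.
\end{lemma}
\begin{proof}
The first claim follows from $N^+=N(1-\delta)$. We have $\epsilon_1^+=(1-\delta)(\epsilon_1+\Delta_P)$ and $\epsilon_2^+=\epsilon_2+\Delta_{Q^+}$. By \eqref{ward} and \eqref{clock},
$|u'Pu+\gamma^2\alpha_P|\le N\delta(1+|\epsilon_1|/N)$. Lemma \ref{step}(a) therefore gives
\[
|\E_k\epsilon_1^+|\le(1-\delta)\{(1+\delta)|\epsilon_1|+C\delta\}\le|\epsilon_1|+C\delta .
\]
The variable $\epsilon_1^+-\E_k\epsilon_1^+$ is bounded and has variance $O(\delta)$. By Taylor's formula, $\exp\{(1+|\epsilon_1|^2)^{1/2}-C\sum\delta\}$ is a supermartingale. So $|\epsilon_1|\le Cm^{1/10}$ throughout, outside an event of the stated probability. The total drift of $\epsilon_2$ is then at most $Cm^{1/5}$. Its martingale part has bounded increments and total conditional variance at most $CH$. Freedman's inequality bounds that part by $m^{1/10}$ with the required probability.
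\end{proof}

\subsection{Two-point equations}
Consider two regular states with the same $R$, and mark the second with a tilde. The matrix $\tilde G$ and the variable $\tilde\zeta$ may also be replaced by their conjugates. Define $a,b,c,d,e$ as $\sum G_{ij}\tilde G_{ij}$ over the following pairs, respectively:
\[
i,j\le p;\qquad i\le p,\ j\in R;\qquad i\ne j\in R;\qquad i=j\in R;\qquad i=j\le p .
\]
Put $\bar N=\min(N,\tilde N)$ and $\varsigma=\{\lambda_2\tilde\lambda_2/(\lambda_1\tilde\lambda_1)\}^{1/2}$. By \eqref{ward}, the normalized quantities $a/\varsigma,b,\varsigma c,\varsigma d,e/\varsigma$ are bounded.

Write $\cO(\alpha)$ for an increment $Y_1+Y_2$ with
\[
\E_-Y_1=0,\qquad\E_-|Y_1|^2\le C\alpha^2/r,\qquad\E_-|Y_2|\le C\alpha/r .
\]
Over a range in which $r$ decreases by a bounded factor, Doob's inequality bounds the expected maximal partial sum of such increments by $C(\max\E\alpha^2)^{1/2}$.

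\begin{lemma}\label{two}
Up to errors $\cO(\bar N^{-1/2})$ in the normalized quantities, the increments of $a,b,c,d,e$ are $r^{-1}$ times the right sides of
\begin{equation}\label{ode}
\dot a=2ab+a^2d,\quad\dot b=-b+b^2+ac+abd,\quad\dot c=-2c+2bc+b^2d,\quad\dot d=-d,\quad\dot e=0 .
\end{equation}
Also,
\begin{equation}\label{cov}
r\E_-\zeta\tilde\zeta=4b+2ad+\kappa_4de+O(\bar N^{-1/2}).
\end{equation}
With $\tilde G=G$ and $\chi=r\E_-\chi_k$,
\begin{equation}\label{drift}
\Im(L^+-L)=\Im\zeta-r^{-1}\Im(b+\tfrac12ad+\tfrac12\kappa_4de)+\cO(N^{-1/8}+\chi^{1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Let $b_k=\sum_{i\le p}G_{ik}\tilde G_{ik}$, $c_k=\sum_{j\in R\setminus\{k\}}G_{kj}\tilde G_{kj}$ and $d_k=g\tilde g$. Their sums over $k\in R$ are $b,c,d$. Deleting $k$ changes the five quantities by $0,-b_k,-2c_k,-d_k,0$.

Each normalized quantity has the form $(N\tilde N)^{-1/2}\sum U_{ij}\tilde U_{ij}$. On the remaining indices, the terms linear in $U^+-U$ or in $\tilde U^+-\tilde U$ are $\cO(\bar N^{-1/2})$ by Lemma \ref{step}(a). For the product of the two increments we use Lemma \ref{step}(b). On a block given by coordinate projections $\Pi_1,\Pi_2$, this product is
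\[
(u'\Pi_1\tilde u)(w'\Pi_2\tilde w)+(u'\Pi_2\tilde u)(w'\Pi_1\tilde w)+\gamma\tilde\gamma(w'\Pi_1\tilde w)(w'\Pi_2\tilde w).
\]
Every other term contains $\mathcal E$, $\tilde{\mathcal E}$, or a linear form such as $u'\Pi_1\tilde w$. After normalization, each such term is $O\{(\delta\tilde\delta/\bar N)^{1/2}\}$ in $L^1$. Replacing $w'\Pi_i\tilde w$ by its mean costs the same amount. So does the whole diagonal contribution, because $\E_k\sum_i|\gamma w_i^2-2u_iw_i|^2\le C\delta$. The leading contributions to $a,b,c$ are therefore
\[
2ab_k+a^2d_k,\qquad bb_k+ac_k+abd_k,\qquad2bc_k+b^2d_k .
\]
After normalization, these and the deleted terms are $O\{(\delta\tilde\delta)^{1/2}\}$. Since $\E_-\delta\tilde\delta\le2/(r\bar N)$, replacing them by their averages over $k$ costs $\cO(\bar N^{-1/2})$. This proves \eqref{ode}.

With $\nu_3$ denoting the third moment of the entries,
\[
\E_k\zeta\tilde\zeta=4b_k+2ad_k+\kappa_4ed_k-2\nu_3\sum_{i\le p}(\tilde G_{kk}G_{ki}\tilde G_{ii}+G_{kk}\tilde G_{ki}G_{ii}).
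\]
Summed over $k$, the last term is $O(\bar N^{-1/2})$. Indeed, $\|QGP\|\le N^{-1/2}$ and $\|P\tilde GP\|_F\|Q\tilde GQ\|_F\le C$, and likewise with the two states exchanged. This gives \eqref{cov}. Finally, Lemma \ref{step}(c) gives \eqref{drift}, since $u'Pu/N=b_k$ and $\gamma^2\alpha_P/N=ad_k$ when $\tilde G=G$.
\end{proof}

The time in \eqref{ode} is $s=\log(n/r)$. In two initial states, $b_0=0$, $a_0(c_0^\circ+d_0)=\Gamma$ and $d_0e_0=\Gamma_d$, where $c_0^\circ$ is the initial value of $c$. Put $t=1-\exp(-s)$ and $\Theta_t=1-a_0(td_0+t^2c_0^\circ)$. Direct differentiation verifies the solution
\begin{equation}\label{sol}
a=\frac{a_0}{\Theta_t},\quad b=t(1-t)ac_0^\circ,\quad c=(1-t)^2c_0^\circ(1+t^2ac_0^\circ),\quad d=(1-t)d_0,\quad e=e_0 .
\end{equation}
Since $|a_0|(|c_0^\circ|+|d_0|)\le\|\phi\|_F\|\tilde\phi\|_F\le1$,
\begin{equation}\label{Theta}
|\Theta_t|\ge\max\{1-t,\ \theta-2(1-t)\}\ge\theta/3 .
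\end{equation}
Along this solution, $\int_0^s(4b+2ad)=-2\log\Theta_t$ and $\int_0^sde=t\Gamma_d$.

\section{Proof of Proposition \ref{complex}}
Constants here may depend on the fixed points and on $\sup\|D\|$. Padding $B$ with zeros, we may assume that $n\to\infty$. After a sufficiently small perturbation, we may also assume that $A$ and $B$ are invertible.

At each point take $Z=Z(z)$ and $\eta=\Im z$. By \eqref{detb}, $\lambda_1\le C$ and $\lambda_2\to\infty$. Use Lemma \ref{errors} with $m=\eta\lambda_2/2$, so that $H\le C$. Since
\begin{equation}\label{Nlow}
N=\eta\lambda_2+\Im\tr QU-\Im\epsilon_2\ge\eta\lambda_2-\epsilon,
\end{equation}
all columns are revealed with probability tending to one. At the end, $\lambda_2\tau=-\epsilon_2$. Moving $\tau$ to zero then changes $L$ by $O(\epsilon^2/N)=o(1)$, by \eqref{shift}.

Fix $t_0<1$ and consider the steps with $r\ge(1-t_0)n$. Lemma \ref{two} and Gronwall's inequality show that the normalized two-point quantities follow \eqref{sol} up to $o_P(1)$. Hence the sum of the conditional covariances of the $\zeta$'s is
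\[
-2\log\Theta_{t_0}+\kappa_4t_0\Gamma_d+o_P(1).
\]
The total drift in \eqref{drift} is $\frac12\Im(\log\Theta_{t_0}-\kappa_4t_0\Gamma_d)+o_P(1)$. Since $\chi\to0$, the errors in \eqref{drift} vanish and the Lindeberg condition holds. The martingale central limit theorem therefore applies to $\sum\Im\zeta$ along every subsequence on which the covariances converge.

By \eqref{clock}, $\Im\tau$ at the end of this range is $1-t_0$ times its initial value, up to $o_P(1)$. So the remaining steps have $\sum\delta\le C(1-t_0)+o_P(1)$. By \eqref{crude}, they contribute at most $C(1-t_0)^{1/2}+o(1)$ in $L^1$. Now let $t_0\uparrow1$. By \eqref{detb}, $|\Theta_t|$ is bounded below, and $\Theta_1=1-\Gamma$. The proposition follows from \eqref{Omega}.\qed

\section{Proof of Proposition \ref{real}}
Fix $E$ such that \eqref{dyson} has finite boundary values, $\theta(E)>0$, and $E$ is almost surely not an eigenvalue of $S$. This excludes only a null set. Now $Z=Z(E)$ is real. The Jacobian determinant of \eqref{dyson} is $1-\Gamma(E,E)\ne0$. So the solution for $Z(z)+\omega I$ extends holomorphically to a neighborhood of $(z,\omega)=(E,0)$. In particular, \eqref{Omega} holds at $E$, with $L_0$ and $L_*$ equal to their limits along $Z+i\eta I$ as $\eta\downarrow0$. Below, $L_0$ and $L_*$ denote these limits.

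\subsection{Correcting and completing a state}
\begin{lemma}[Correction]\label{correct}
Consider a regular state with $\eta=0$, and suppose that $|a|/\varsigma+|b|\le1/10$ for $\tilde G=G$. Let $0\le m\le N^{1/4}$ and $\eta_1=m/\lambda_2$. There is an exact state $(R,\sigma_1,\tau_1)$ for $Z+i\eta_1I$ with
\[
|\sigma_1-\sigma|/\lambda_2+|\tau_1-\tau|/\lambda_1\le CN^{-3/4}.
\]
Its value $L_1$ satisfies $L_1+i\eta_1\sigma_1=L+O(N^{-1/2})$.
\end{lemma}
\begin{proof}
Write $\sigma_1=\sigma+\lambda_2\vartheta_1$ and $\tau_1+i\eta_1=\tau+\lambda_1\vartheta_2$. With the normalization fixed, we must solve $(\epsilon_1,\epsilon_2+im)/N=0$. This map of $\vartheta$ is holomorphic and bounded for $|\vartheta|\le1/2$, and is $O(N^{-3/4})$ at zero. Its Jacobian at zero is
\[
\begin{pmatrix}b-1&a/\varsigma\\ \varsigma(c+d)&b-1\end{pmatrix}.
\]
Since $\varsigma|c+d|\le2$, the inverse is bounded. The inverse function theorem gives a locally unique solution, and \eqref{shift} gives the claim about $L_1$.
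\end{proof}

We use a form of Pleijel's inequality (Pleijel, 1963). If $\psi:\C^+\to\C^+$ is holomorphic, then
\begin{equation}\label{pl}
\Big|\int_0^\eta\Re\psi(iy)\,dy-\eta\Re\psi(i\eta)\Big|\le2\eta\Im\psi(i\eta).
\end{equation}
This follows from the Nevanlinna representation and $|\arctan t-t/(1+t^2)|\le2t^2/(1+t^2)$.

\begin{lemma}[Completion]\label{complete}
Consider an exact state for $Z+i\eta I$, with value $L$. Suppose that $m=\eta\Im\sigma\ge C$ and $H=1+\log(2N/m)\le(m/2)^{1/10}$. Given the revealed columns,
\[
\Pp\{|\Im(L_*-L-i\eta\sigma)|>Cm\}\le CH^2/m^2 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{errors} at level $m/2$ and \eqref{Nlow}, all remaining columns are revealed, outside an event of probability $C/m^2$. By \eqref{crude}, the change in $\Im L$ is $O(H)$ in $L^2$. Move the final $\tau$ to zero. By \eqref{shift}, this changes $L$ by $O(1)$ and leaves $\eta|\tr PG-\sigma|\le Cm^{1/4}$. When $R=\emptyset$ and $\tau=0$, the derivative of $L$ along $Z+\omega I$ is $-\tr PG$. Apply \eqref{pl} to $\tr PG$, and then Chebyshev's inequality.
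\end{proof}

\subsection{Construction of the martingale}
Take $\eta=0$ and let $N_0=\Im\sigma\Im\tau$ at the initial state. Put $r_0=n$, $r_{j+1}=\lceil r_j/2\rceil$ and $N_j=N_0r_j/n$. Block $j$ consists of the steps from $r_j$ to $r_{j+1}$. We have $N_0\le n$, by \eqref{clock}.

For two real points, possibly with the second conjugated, let $\varsigma_0$ be the initial $\varsigma$, and put
\[
y=\Big(\frac{ra}{n\varsigma_0},\ b,\ \frac{n\varsigma_0c}r,\ \frac{n\varsigma_0d}r,\ \frac{re}{n\varsigma_0}\Big),\qquad Y=(y_1,y_2,y_3),\qquad\bar N_j=\min(N_j,\tilde N_j).
\]
This vector is bounded as long as both states are regular and $N/r$ and $\lambda_2$ stay within a factor two of their initial values. In these variables, \eqref{ode} is an autonomous polynomial system of the form
\begin{equation}\label{stable}
\dot Y=-Y+O(|Y|^2),\qquad\dot y_4=0,\qquad\dot y_5=-y_5 .
\end{equation}
By \eqref{sol} and \eqref{Theta}, its exact solution satisfies $|Y(s)|\le C\min\{1,\exp(-s)/\theta\}$.

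Call block $j$ \emph{accurate} for the pair if the accumulated error in the integral form of this system never exceeds $\bar N_j^{-1/4}$ within the block. By Lemma \ref{two}, the expected maximal error is $O(\bar N_j^{-1/2})$. This includes the discretization error, and any corrections from Lemma \ref{correct}, which change $y$ by $O(\bar N_j^{-3/4})$. So a block is inaccurate with probability $O(\bar N_j^{-1/4})$.

Choose a large constant $C_2$, then a larger constant $C_1$, and let $j_0=\lceil\log_2(C_2/\theta)\rceil$. Suppose that $\bar N_0\ge(4/\theta)^{C_1}$. As long as the blocks are accurate and $\bar N_j\ge C_1$,
\begin{equation}\label{decay}
|Y|\le c_0\,2^{-(j-j_0)/2}+C\bar N_j^{-1/4}\qquad\text{in block }j\ge j_0,
\end{equation}
with $c_0$ as small as we wish. Indeed, up to block $j_0$, Gronwall's inequality bounds the distance from the exact solution by $C2^{Cj_0}\bar N_{j_0}^{-1/4}$, which is small. Afterwards, \eqref{stable} contracts $|Y|$ by a factor $2^{-1/2}$ in each block, up to the error of that block. The equation for $y_5$ is linear and decoupled. So, with no condition on $\theta$ or on accuracy, in block $j$ we have
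\begin{equation}\label{y5}
\E\big(|y_5|\,1_{\{\text{both processes are running}\}}\big)\le C(2^{-j}+\bar N_j^{-1/2}).
\end{equation}

We now define the process at $E$, using $\theta$ and $j_0$ for the pair $(E,E)$. If $N_0<(4/\theta)^{C_1}$, take no step. Otherwise start from the initial state. At the start of each block $j\ge j_0$, apply Lemma \ref{correct} with $m=0$. Stop when a block would start with $N_j<C_1$, or at the first of the following \emph{failures}:
\begin{enumerate}
\item $\epsilon>N^{1/4}$;
\item $\log(N/r)$ has changed by more than $N_j^{-1/4}$ within block $j$;
\item block $j$ ceases to be accurate for the pair $(E,E)$.
\end{enumerate}
The numbers $N_j^{-1/4}$ grow geometrically and have a small sum. Thus, before stopping, $N/r$ and $\lambda_2$ stay within a factor two of their initial values. By \eqref{decay}, every correction is legitimate.

A failure occurs in block $j$ with probability at most $CN_j^{-1/4}$. For the first kind, apply Lemma \ref{errors} at level $N_j/8$ from the most recent exact state. Its hypothesis holds because $j_0\le C\log N_{j_0}$. For the second kind, \eqref{clock} shows that the increments of $\log(N/r)$ are $\cO(N^{-1/2})$. The third kind was treated above.

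Let $L_T$ be the value of $L$ at the stopping time. Define
\[
\mathcal M(E)=\sum\Im\zeta,
\]
where the sum is over the steps taken. The construction is measurable in $E$.

\subsection{The random part}
The increments at $E_1$ and $E_2$ are martingale differences for the same filtration. By \eqref{cov}, $|\E\mathcal M(E_1)\mathcal M(E_2)|$ is at most the sum, over the pairs $(E_1,E_2)$ and $(E_1,\bar E_2)$, of
\[
C\,\E\sum r^{-1}(|Y|+|y_5|+\bar N^{-1/2}).
\]
The inner sum is over the steps at which both processes run. Each block contributes at most $C$.

Fix one of the two pairs. If $\bar N_0<(4/\theta)^{C_1}$, there are at most $C\ell$ common blocks. Otherwise, \eqref{decay} and \eqref{y5} bound the contribution before the first inaccurate block by $C\ell$. If that block is $j$, at most $C\log\bar N_j$ blocks remain. Their expected contribution is at most $C\sum_j\bar N_j^{-1/4}\log\bar N_j\le C$. This proves the covariance bound.

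\subsection{The remainder}
By \eqref{Omega},
\[
\Omega-\mathcal M=\{\Im(L_T-L_0)-\mathcal M\}+\Im(L_*-L_T).
\]
For the first term, use \eqref{drift}. All blocks except possibly the last are accurate. So \eqref{decay} and \eqref{y5} bound the expected total absolute drift by $C\ell(E)$. Lemma \ref{step}(c) gives $\chi\le C(N^{-1/2}+|y_5|)$, where $y_5$ now refers to the pair $(E,\bar E)$. By \eqref{y5}, the errors in block $j$ are $O(N_j^{-1/8}+2^{-j/2})$ in $L^1$. The corrections contribute $O(N_j^{-1/2})$. Both bounds are summable, so the first term is $O\{\ell(E)\}$ in $L^1$.

For the second term it suffices to prove, and then integrate,
\begin{equation}\label{tail}
\Pp\{|\Im(L_*-L_T)|>Cm\}\le Cm^{-2}\{\ell(E)+\log m\}^2\qquad\text{for }m\ge C\ell(E)^{11}.
\end{equation}
By \eqref{crude}, each block changes $\Im L$ by $O(1)$ in $L^2$.

Suppose first that the process starts and $N_{j_0}\ge m^8$. Choose $j\ge j_0$ with $m^8\le N_j<3m^8$. The probability of a failure before block $j$ is $O(N_j^{-1/4})=O(m^{-2})$. If there is none, let $L_{(j)}$ be the value of $L$ at the start of block $j$. Apply Lemma \ref{correct} to this state with parameter $m$, and then Lemma \ref{complete}, with $H\le C\log m$. This gives $|\Im(L_*-L_{(j)})|\le Cm$ outside an event of probability $Cm^{-2}\log^2m$. Only $O(\log m)$ blocks remain, so Chebyshev's inequality gives the same bound for $\Im(L_T-L_{(j)})$. This proves \eqref{tail} in this case.

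In the remaining case, $N_0\le Cm^8(4/\theta)^{C_1}$. There are only $O\{\ell(E)+\log m\}$ blocks, so it suffices to prove \eqref{tail} with $L_0$ in place of $L_T$. Since $|\Omega|\le\pi p$, we may assume that $m<p$.

Let $(\sigma_1,\tau_1)$ be the initial state for $Z+i\eta I$, with value $L_1$ and tensor $\phi_1$. As $\eta$ goes from $0$ to $\infty$, $\eta\Im\sigma_1$ moves continuously from $0$ to $p$. Choose $\eta$ so that it equals $m$. The derivative of the initial value along $Z+\omega I$ is $-\sigma$. Hence \eqref{pl} gives $\Im L_0=\Im(L_1+i\eta\sigma_1)+O(m)$. Lemma \ref{complete} then finishes the proof, provided that
\begin{equation}\label{ratio}
K:=(\eta+\Im\tau_1)/\eta\le16\theta^{-2}+6N_0/m .
\end{equation}

To prove \eqref{ratio}, let $\sigma,\tau,\phi$ be the initial values at $Z$, and put $\omega_1=\tau_1+i\eta$. Since $Z$ is real, subtracting the equations \eqref{dyson} gives
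\[
(1-\tr\phi_1\phi)(\omega_1-\tau)=i\eta=(1-\tr\phi_1\bar\phi)(\omega_1-\bar\tau).
\]
If $|\omega_1-\tau|\ge\frac12\Im\omega_1$, both traces are within $2/K$ of $1$. Since $\|\phi\|_F$ and $\|\phi_1\|_F$ are at most one, it follows that $\|\phi_1-\phi\|_F\le2K^{-1/2}$. Hence
\[
\theta=|1-\tr\phi^2|\le2/K+2K^{-1/2}\le4K^{-1/2}.
\]
Otherwise $\Im\tau\ge\frac12\Im\omega_1$. Harnack's inequality for $-\Im\tr(Z+\omega)^{-1}$ then gives $\Im\sigma\ge\frac13\Im\sigma_1$, so $Km\le6N_0$. This proves \eqref{ratio} and Proposition \ref{real}.\qed

\section{Proof of Theorem \ref{sharp}}
(i) Here $\tr\bar S_p=(np)^{-1/2}\sum_{ij}(x_{ij}^2-1)$. Let $\varphi$ be the characteristic function of $x_{11}^2$. Tightness after centering implies that $|\varphi\{t(np)^{-1/2}\}|^{2np}\ge1/2$ for some fixed $t>0$ and all $p$. By Fatou's lemma the symmetrization of $x_{11}^2$ then has finite variance, so $\nu_4<\infty$.

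(ii) Here $F_p$ is a rescaled Mar\v cenko--Pastur law. On $[0,1/2]$, the tensor $\phi$ is a nonreal scalar matrix of Frobenius norm one, whose phase has nonzero derivative. The kernel of $\Lambda_p$ there is a positive multiple of $\log(1/|E_1-E_2|)$ plus a bounded function. Take $f'(E)=1/\{E\log^{3/2}(1/E)\}$ on $(0,1/2)$, and $f'=0$ elsewhere. The region $E_2<E_1$ contributes at least a positive multiple of $\int_0^{1/2}dE/\{E\log(1/E)\}=\infty$.

(iii) Fix an interval $J\subset[3,4]$ and $0<\varepsilon<1/4$. Let $p$ be large, $n\ge p^3$ and $k=\lfloor p^{1/2-\varepsilon}\rfloor$. Choose $k$ equally spaced points $z_j$ in the middle half of $J$. With $m_{sc}$ denoting the Stieltjes transform of the semicircle law, put
\[
a_j=-z_j/m_{sc}(z_j)\in[7,15],\qquad A_p=\operatorname{diag}(a_1,\ldots,a_k,1,\ldots,1),\qquad\psi_j(z)=z/a_j+m_{sc}(z).
\]
Near $[3,4]$ we have $|\psi_j(z)|\asymp|z-z_j|$ and $|m_{sc}|\le1/2$. For $s=\sigma/p$, equation \eqref{dyson} reads
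\[
s=-\frac{1-k/p}{z+h}-\frac1p\sum_{j\le k}\frac1{z/a_j+h},\qquad h=\frac s{1+(p/n)^{1/2}s}.
\]
Let $K$ be a large absolute constant, and let $z$ be at distance at least $Kp^{-1/2}$ from every $z_j$. Since $k\log k=o(p^{1/2})$, the right side maps the disc $|s-m_{sc}(z)|\le p^{-1/2}$ into the disc of half the radius. Its fixed point is holomorphic in $z$ and real for real $z$. For $z\in\C^+$ it is the solution of \eqref{dyson}, being a limit of iterates in $\C^+$. So, in $[3,4]$, the support of $F_p$ and the kernels of $\mu_p$ and $\Lambda_p$ are confined to within $Kp^{-1/2}$ of the points $z_j$.

For fixed $p$ and $n\to\infty$, the matrix $(np)^{-1/2}(XX'-nI)$ converges in law to a GOE matrix $W$ with off-diagonal variance $1/p$. The Schur complement of $W-zA_p^{-1}$ onto coordinate $j$ is $W_{jj}-\Psi_j(z)$. Here $\Psi_j$ is independent of $W_{jj}$ and has derivative at least $1/15$ between its poles. We claim that $\Psi_j(z)=O_P(p^{-1/2})$ at $z=z_j+2Kp^{-1/2}$, uniformly in $j$.

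To see this, first eliminate the last $p-k$ coordinates. This leaves $-\operatorname{diag}\{\psi_l(z)\}+\Xi$, where
\[
\Xi=W_{11}-W_{12}(W_{22}-z)^{-1}W_{21}+m_{sc}(z)I
\]
and $W_{11},W_{12},W_{22}$ now denote blocks. With probability tending to one, $\|(W_{22}-z)^{-1}\|\le C$. The standard GOE estimate outside the spectrum gives $p^{-1}\tr(W_{22}-z)^{-1}=m_{sc}(z)+O_P(k/p)$. By Gaussian tail bounds, all entries of $\Xi$ are $O(p^{-1/2}\log p)$ with probability tending to one. Also, the $j$th diagonal entries of $\Xi$ and $W$ differ by $O_P(p^{-1/2})$. Since $\sum_{l\ne j}|\psi_l(z)|^{-1}=O(k\log k)$, a Neumann series shows that eliminating the other $k-1$ coordinates costs $O(p^{-1}k\log^3p)=o(p^{-1/2})$. This proves the claim.

With probability bounded below by an absolute constant, the $j$th diagonal entry of $W$ therefore lies between $\Psi_j(z)$ and $\Psi_j(z)+Kp^{-1/2}/15$. In that case $A_p^{1/2}WA_p^{1/2}$ has an eigenvalue in
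\[
I_j=(z_j+2Kp^{-1/2},\ z_j+3Kp^{-1/2}).
\]
For large $n$ the same holds for $\bar S_p$. So the expected number of the $k$ intervals that contain an eigenvalue is at least $2c_0k$. This number is therefore at least $c_0k$ with probability at least $c_0$.

Take a sum of nonnegative trapezoids, equal to $p^{-1/2+2\varepsilon}$ on each $I_j$ and supported within $Kp^{-1/2}/2$ of these intervals. Its $C^\alpha$ norm is at most $Cp^{2\varepsilon-(1-\alpha)/2}$. Its trace at $\bar S_p$ is at least $c_0p^\varepsilon/2$ with probability at least $c_0$. Repeat the construction on disjoint intervals $J_i$, with $\varepsilon_i\to0$ and with $p_i$ growing so fast that $p_i^{\varepsilon_i}\ge2^i$. The sum of the resulting functions is the required $f$.\qed

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Bai, Z. D., Li, H. and Pan, G. (2019). Central limit theorem for linear spectral statistics of large dimensional separable sample covariance matrices. \emph{Bernoulli} 25, 1838--1869.
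\item Bai, Z. D. and Yin, Y. Q. (1988). Convergence to the semicircle law. \emph{Ann. Probab.} 16, 863--875.
\item Chen, B. and Pan, G. (2015). CLT for linear spectral statistics of normalized sample covariance matrices with the dimension much larger than the sample size. \emph{Bernoulli} 21, 1089--1133.
\item Ding, X. and Wang, Z. (2023). Global and local CLTs for linear spectral statistics of general sample covariance matrices when the dimension is much larger than the sample size with applications. arXiv:2308.08646.
\item Landon, B. and Sosoe, P. (2022). Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. Preprint.
\item Li, H., Yin, Y. and Zheng, S. (2021). Central limit theorem for linear spectral statistics of general separable sample covariance matrices with applications. \emph{J. Statist. Plann. Inference} 211, 80--89.
\item Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.} 26, 1837--1887.
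\item Pleijel, \AA. (1963). On a theorem by P. Malliavin. \emph{Israel J. Math.} 1, 166--168.
\item Qiu, J., Li, Z. and Yao, J. (2023). Asymptotic normality for eigenvalue statistics of a general sample covariance matrix when $p/n\to\infty$ and applications. \emph{Ann. Statist.} 51; arXiv:2109.06701.
\item Ren, J., Han, X., Yang, Q. and Chen, Y. (2026). Central limit theorem for linear spectral statistics of high-dimensional separable covariance matrices under general conditions. arXiv:2612.01336.
\item Shcherbina, M. (2011). Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. arXiv:1101.3249.
\item von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. arXiv:1906.10677.
\item Sosoe, P. and Wong, P. (2013). Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices. \emph{Adv. Math.} 249; arXiv:1210.5666.
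\item Wang, L. and Paul, D. (2014). Limiting spectral distribution of renormalized separable sample covariance matrices when $p/n\to0$. \emph{J. Multivariate Anal.} 126; arXiv:1308.1766.
\item Yu, L., Xie, J. and Zhou, W. (2023). Testing Kronecker product covariance matrices for high-dimensional matrix-variate data. \emph{Biometrika} 110; arXiv:2105.12975.
\end{list}}
\end{document}
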